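\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Cp}{\mathbb C^+}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Hypergeometric tails are extremal for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ numbers without replacement (WoR) from a list of $N$ numbers in $[0,1]$ whose total is at most an integer $M$. How likely can the sample sum be to reach an integer $k$? Upper bounds go back to Hoeffding and Serfling. We give the exact answer whenever $k\ge nM/N+2$, and whenever the hypergeometric tail at $k$ is at most $1/40$: the worst list consists of zeros and ones. In particular, the exact 95\% hypergeometric confidence interval, rounded outwards, is valid for every bounded population. The proof shows that, under any strongly Rayleigh design, the tails of a bounded sample sum are dominated by those of an explicit sum of independent Bernoulli variables with the same mean and almost the same variance. We also solve the stratified problem, and give a time-uniform bound that costs only two counts and a factor of three in probability.
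\end{abstract}

\section{Introduction}

An analyst who samples a population of zeros and ones WoR has no need for concentration inequalities, since the hypergeometric distribution supplies exact tests and confidence intervals (CIs). Once the values may lie anywhere in $[0,1]$, that exact theory is usually replaced by exponential bounds. One would prefer a bound that:
\begin{enumerate}[(a)]
\itemsep0em
\item holds for every population with the given range and total, at every sample size;
\item is attained by some population, so that the benefit of sampling WoR is captured in full;
\item can be made uniform over time at a small and explicit cost.
\end{enumerate}
This paper proves such a bound. Let $S_n$ be the sum of $n$ draws WoR from $N$ numbers in $[0,1]$ with total at most an integer $M$. Let $H_M$ be the same sum for $M$ ones and $N-M$ zeros. We show that
\begin{equation}\label{eq:main}
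\Pr(S_n\ge k)\le \Pr(H_M\ge k)
\end{equation}
for every integer $k$ such that $k\ge nM/N+2$ or $\Pr(H_M\ge k)\le 1/40$.

Hoeffding \cite{H63} bounded the left side by comparison with sampling with replacement, and Serfling \cite{Se} introduced a finite-population correction. Refinements and time-uniform versions are due to Bardenet and Maillard \cite{BM} and to Waudby-Smith and Ramdas \cite{WR20}, whose confidence sequences (CSs) are our starting point. The closest earlier result is that $H_M$ dominates $S_n$ in convex order when the totals agree (Kemperman \cite{Ke}; Greene and Wellner \cite{GW}). Together with Bentkus's lemma on log-concave tails \cite{Be}, it gives \eqref{eq:main} with an extra factor $e$. Convex order cannot identify the worst case, because a step function is not convex.

Another line of work adapts to the observed values, through betting \cite{WR24,MR}, empirical rate functions \cite{SR}, or Gaffke's statistic \cite{VT,Ro}. These methods can give shorter intervals for populations of low variance, but they do not determine the extremal tail. Rodr\'iguez \cite{Ro} shows that the natural extension of the hypergeometric test along Gaffke's lines is in fact invalid.

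\textbf{Outline.} Section~\ref{sec:bern} compares bounded sample sums with sums of independent Bernoulli variables. Section~\ref{sec:wor} deduces \eqref{eq:main} and its stratified and time-uniform versions. Section~\ref{sec:test} turns these into tests, CIs and CSs. The main proofs are in Appendix~\ref{app:main}, and Appendix~\ref{app:small} treats small counts.

\subsection{Notation and the sampling model}

The population $x_1,\dots,x_N\in[0,1]$ is fixed and has mean $\mu$. Other known ranges reduce to this one by rescaling. The observations $X_1,\dots,X_N$ list the population in uniformly random order, and $S_t:=X_1+\dots+X_t$. We fix $1\le n<N$. For an integer $0\le M\le N$, we have $\Pr(H_M=j)=\binom Mj\binom{N-M}{n-j}/\binom Nn$.

We write $\Cp$ for the open upper half-plane. Powers and logarithms take their principal values on the \emph{slit plane} $\mathbb C\setminus(-\infty,0]$, and values on the negative axis are limits from above.

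Section~\ref{sec:bern} allows more general designs. A random $n$-subset $\mathcal S$ of $\{1,\dots,N\}$ is \emph{strongly Rayleigh} \cite{BBL} if the polynomial $\E\prod_{i\in\mathcal S}y_i$ does not vanish when all $y_i\in\Cp$. For uniform sampling WoR, this polynomial is a multiple of the $(N-n)$th derivative of $\prod_i(s+y_i)$ at $s=0$, so the property follows from the Gauss--Lucas theorem. Stratified and conditional Poisson sampling are further examples.

\section{Comparison with sums of Bernoulli variables}\label{sec:bern}

A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM}. A general sample sum need not be an integer, but its generating function still factors in the same way if we allow fractional multiplicities.

\subsection{The Bernoulli spectrum}

For a finite measure $\nu$ on $[0,1]$, define
\[
F_\nu(z):=\exp\int\log(1-p+pz)\,\nu(dp).
\]
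Let $S$ take finitely many values in $[0,n]$. We call $\nu$ the \emph{spectrum} of $S$ if $\nu$ has mass $n$ and $\E z^S=F_\nu(z)$ on the slit plane. In that case $\E S=\int p\,d\nu$ and $\Var S=\int p(1-p)\,d\nu$. Spectra of independent summands add, and $n-S$ has the reflected spectrum.

\begin{proposition}[Existence of the spectrum]\label{prop:spec}
If $\mathcal S$ is a strongly Rayleigh $n$-subset, then $\sum_{i\in\mathcal S}x_i$ has a spectrum.
\end{proposition}

The proof is in Appendix~\ref{app:spec}.

\subsection{An exact tail comparison}

Split $\nu=\nu_1+\dots+\nu_n$ into consecutive \emph{cells} of mass one, starting from $p=1$ and dividing atoms where necessary. Put $p_j:=\int p\,d\nu_j$, and let $Z$ be a sum of independent Bernoulli variables with parameters $p_1\ge\dots\ge p_n$. The cells occupy intervals of total length at most one, so
\[
\E Z=\E S,\qquad \Var S\le\Var Z\le\Var S+\tfrac14 .
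\]

\begin{theorem}[Bernoulli domination of tails]\label{thm:bern}
Suppose that $S$ has a spectrum. Then $\Pr(S\ge k)\le\Pr(Z\ge k)$ for every integer $k$ such that
\begin{equation}\label{eq:range}
k\ge\E S+2,\qquad\text{or}\qquad k=2\ \text{ and }\ \E S\le\tfrac12 .
\end{equation}
Likewise, $\Pr(S\le k)\le\Pr(Z\le k)$ for every integer $k\le\E S-2$.
\end{theorem}

The proof, in Appendices~\ref{app:lemmas} and~\ref{app:bern}, applies the inversion formula for integer-valued variables to $S$, even though $S$ is not integer-valued. On a suitable contour the formula can only overestimate the tail, and it increases further when each cell is collapsed to its mean. The first idea is in the spirit of the Beurling--Selberg majorants \cite{Va}. Zero-free regions have been used for normal approximation in \cite{MS}, and the approximation of fractional multiples of Bernoulli sums by Bernoulli sums was considered in \cite{GLP}.

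By Hoeffding's theorem on Bernoulli sums \cite{H56}, the upper tails in Theorem~\ref{thm:bern} are at most those of the binomial law with $n$ trials and the same mean. Keeping the benefit of sampling WoR requires a finer comparison. Write $\nu\succeq\nu'$ if the two measures have the same mass and first moment, and $\int(p-c)_+\,d\nu\ge\int(p-c)_+\,d\nu'$ for all real $c$.

\begin{corollary}\label{cor:maj}
Let $S$ have spectrum $\nu\succeq\sum_j\delta_{h_j}$, and let $H$ be a sum of independent Bernoulli$(h_j)$ variables. Then $\Pr(S\ge k)\le\Pr(H\ge k)$ under \eqref{eq:range}.
\end{corollary}

\begin{proof}
We follow Gleser \cite{Gl}. Since $p_1+\dots+p_j=\min_c\{jc+\int(p-c)_+\,d\nu\}$, the vector $(p_j)$ majorizes $(h_j)$. It can therefore be turned into $(h_j)$ by finitely many moves, each bringing two entries closer while preserving their sum. A move changes the tail at $k$ by a nonnegative multiple of $\Pr(W=k-2)-\Pr(W=k-1)$, where $W$ is the sum of the other Bernoulli variables.

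If $\E S\le k-2$, this difference is nonnegative, because $W$ is unimodal and its modes are at distance less than one from its mean \cite{Da}. If $k=2$ and $\E S\le1/2$, then $\Pr(W=1)/\Pr(W=0)$ is the sum of the odds of the summands, which is at most $2\E W\le1$. Thus $\Pr(Z\ge k)\le\Pr(H\ge k)$, and Theorem~\ref{thm:bern} applies.
\end{proof}

\section{Sampling bounded populations without replacement}\label{sec:wor}

\subsection{The optimal Hoeffding-type bound}

Among populations with a given integer total, the binary one has the most concentrated spectrum.

\begin{proposition}[The hypergeometric spectrum is minimal]\label{prop:maj}
If $\sum_ix_i=M$ is an integer, then the spectra $\nu$ of $S_n$ and $\nu_H$ of $H_M$ satisfy $\nu\succeq\nu_H$.
\end{proposition}

The proof in Appendix~\ref{app:maj} uses a variant of Bernstein's theorem that differentiation preserves domination between polynomials (see \cite{RS}). In this variant, domination is required only where the two polynomials have the same argument. We can now state the main result.

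\begin{theorem}[Hypergeometric tails are extremal]\label{thm:main}
Let $0\le M\le N$ and $k$ be integers such that $k\ge nM/N+2$ or $\Pr(H_M\ge k)\le1/40$. Then
\[
\max\Big\{\Pr(S_n\ge k):\ x\in[0,1]^N,\ \sum_ix_i\le M\Big\}=\Pr(H_M\ge k).
\]
\end{theorem}

\begin{proof}
The binary population attains the right side. For the upper bound, raise the $x_i$ until their total is $M$, which can only increase the tail. If $k\ge nM/N+2$, combine Proposition~\ref{prop:maj} with Corollary~\ref{cor:maj}. The remaining thresholds are handled in Appendix~\ref{app:small}.
\end{proof}

Lower tails follow on replacing $x_i$ by $1-x_i$. Some restriction on $k$ is needed, even above the mean. For $N=9$, $n=2$, $M=4$ and $k=1$, eight halves and one zero give probability $28/36$, while the hypergeometric tail is $26/36$.

The order $\succeq$ is preserved under addition, which gives two extensions.

\begin{corollary}[Stratified samples and real thresholds]
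\leavevmode
\begin{enumerate}[(i)]
\item Sample independently WoR from several $[0,1]$-valued strata, each with an integer upper bound on its total. Let $S$ be the overall sample sum, and let $H$ be the sum of the corresponding independent hypergeometric variables. Then $\Pr(S\ge k)\le\Pr(H\ge k)$ for all integers $k\ge\E H+2$, and the bound is attained.
\item Let $M,k$ be integers, $\sum_ix_i\le M\le N$, $\theta\in[0,1]$ and $k-\theta\ge nM/N+2$. Then
\[
\Pr(S_n\ge k-\theta)\le(1-\theta)\Pr(H_M\ge k)+\theta\Pr(H_M\ge k-1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Raise the totals to their bounds. For (i), add the relations of Proposition~\ref{prop:maj} over the strata. For (ii), note that $S_n+\theta$ has spectrum $\nu+\theta\delta_1+(1-\theta)\delta_0\succeq\nu_H+\delta_\theta$. Apply Corollary~\ref{cor:maj} in both cases.
\end{proof}

\subsection{A time-uniform bound}

Now regard $n$ as the time at which the bound should be tightest. For a candidate mean $m$, project the running sum to time $n$ by setting
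\[
\widehat S_t(m):=\begin{cases}S_t+\dfrac{n-t}{N-t}\,(Nm-S_t),&t\le n,\\[6pt] nS_t/t,&t\ge n.\end{cases}
\]
At $m=\mu$, these are the forward and reverse martingales used in \cite{Se,BM}, up to affine changes.

\begin{theorem}[A time-uniform hypergeometric bound]\label{thm:time}
If $\sum_ix_i\le M$, with $M$ and $k$ as in Theorem~\ref{thm:main}, then
\[
\Pr\big(\exists t\in\{1,\dots,N\}:\ \widehat S_t(\mu)\ge k+2\big)\le3\Pr(H_M\ge k).
\]
\end{theorem}

The proof in Appendix~\ref{app:time} is L\'evy's maximal argument, with Theorem~\ref{thm:bern} taking the place of symmetry.

\section{Tests, confidence intervals and confidence sequences}\label{sec:test}

Consider the null hypothesis $\sum_ix_i\le M$ at a level $\alpha\le1/40$. By Theorem~\ref{thm:main}, one may round $S_n$ down and carry out the exact hypergeometric test as if the data were binary. The size of this test over all bounded populations equals its size over binary ones. Inverting the upper and lower tests gives the following CI.

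\begin{corollary}[The hypergeometric CI for bounded data]
For $0<\alpha\le0.05$, let
\[
L(k):=\min\{M:\Pr(H_M\ge k)>\alpha/2\},\qquad U(k):=\max\{M:\Pr(H_M\le k)>\alpha/2\}
\]
be the usual exact limits for a binary total. For every population in $[0,1]^N$,
\[
\Pr\big(L(\lfloor S_n\rfloor)-1<N\mu<U(\lceil S_n\rceil)+1\big)\ge1-\alpha .
\]
\end{corollary}

\begin{proof}
Put $M=\lceil N\mu\rceil$, and let $k$ be the least integer with $\Pr(H_M\ge k)\le\alpha/2$. The lower limit fails exactly when $S_n\ge k$, which has probability at most $\alpha/2$ by Theorem~\ref{thm:main}. The upper limit is symmetric.
\end{proof}

At integer values of $S_n$, these limits for $\mu$ are within $1/N$ of the best possible among equal-tailed limits that are nondecreasing functions of $S_n$. Indeed, a lower limit exceeding $L(k)/N$ at $S_n=k$ would fail with probability above $\alpha/2$ for the population with $L(k)$ ones.

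Applying Theorem~\ref{thm:time} to $x$ and to $1-x$ gives the sequential counterpart.

\begin{corollary}[A hypergeometric CS for bounded data]
For $0<\alpha\le0.15$, let $k^+(M)$ be the least integer $k$ with $\Pr(H_M\ge k)\le\alpha/6$, and let $k^-(M)$ be the greatest integer $k$ with $\Pr(H_M\le k)\le\alpha/6$. The sets
\[
C_t:=\big\{m\in[0,1]:\ k^-(\lfloor Nm\rfloor)-2<\widehat S_t(m)<k^+(\lceil Nm\rceil)+2\big\}
\]
satisfy $\Pr(\mu\in C_t\text{ for all }t\le N)\ge1-\alpha$.
\end{corollary}

For a numerical comparison, take $\alpha=0.05$, $n=N/2$ and $S_n=n/2$, and let $N\to\infty$. The half-width multiplied by $\sqrt n$ tends to $0.98$ for the Hoeffding-type CI of \cite{WR20} and to $0.96$ for Serfling's CI. It tends to $0.69$ for the CI above, and to $0.85$ for the CS at time $n$.

\section{Summary}

For integer totals and thresholds, binary populations are least favorable for the sample sum at every one-sided level up to $2.5\%$, and at every threshold at least two above the mean. Hence no inequality that uses only the range and the total can improve on the hypergeometric tail there. We have not determined the exact range of thresholds near the mean for which this holds, or the exact maximum for noninteger totals and thresholds. The time-uniform bound is not claimed to be exact.

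\appendix

\section{Proofs of the main results}\label{app:main}

We use the following representation \cite[Theorem 6.2]{SSV}. If $h$ is analytic on the slit plane, nonnegative on $(0,\infty)$, and satisfies $\im h\ge0$ on $\Cp$, then
\begin{equation}\label{eq:cbf}
h(z)=c_0+c_1z+\int_{(0,\infty)}\frac{z}{z+r}\,\sigma(dr),
\end{equation}
where $c_0,c_1\ge0$, $\sigma\ge0$ and $\int(1+r)^{-1}d\sigma<\infty$.

The \emph{phase} of a finite measure $\nu$ on $[0,1]$ is $\varphi_\nu(r):=\nu\{p>1/(1+r)\}$. If $\nu$ has a bounded density near $1/(1+r)$, then $\log F_\nu$ extends continuously from above to the axis near $-r$, and $\im\log F_\nu(-r)=\pi\varphi_\nu(r)$.

\subsection{Proof of Proposition~\ref{prop:spec}}\label{app:spec}

\paragraph{Step 1: a criterion.} Let $S$ take finitely many values in $[0,n]$, and put $f(z)=\E z^S$. Then $S$ has a spectrum if and only if
\begin{equation}\label{eq:crit}
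f\text{ has no zeros in the slit plane, and }\im\big(zf'(z)/f(z)\big)\ge0\text{ on }\Cp .
\end{equation}
Necessity follows by differentiating $\log F_\nu$. Conversely, on $(0,\infty)$ the function $zf'/f$ is the mean of an exponential tilt of $S$, and it runs from $\min S$ to $\max S$. So \eqref{eq:cbf} holds with $c_0=\min S$, $c_1=0$, and $\sigma$ of mass $\max S-\min S$. Push $\sigma$ forward by $p=1/(1+r)$, and add the atoms
\[
\nu\{1\}=\min S,\qquad \nu\{0\}=n-\max S.
\]
Then $f$ and $F_\nu$ have the same logarithmic derivative and agree at $1$.

\paragraph{Step 2: verification.} Let $g(y)=\E\prod_{i\in\mathcal S}y_i$. By homogeneity, $g(y)\ne0$ whenever the $y_i$ are nonzero and their arguments lie in an interval of length less than $\pi$. Take $y_i=z^{x_i}$. Then $f(z)=g(y)\ne0$ on the slit plane.

Fix $\theta=\arg z\in(0,\pi)$. For $c\in(0,1)$, let $Q_c(u)$ be obtained from $g(y)$ by replacing $y_i$ with $uy_i$ whenever $x_i>c$. If $\arg u=-\beta\in(-\pi,0)$, all the new arguments lie between $\min(0,c\theta-\beta)$ and $\max(c\theta,\theta-\beta)$. This interval has length less than $\pi$, so $Q_c(u)\ne0$. Hence the zeros $u_l$ of $Q_c$ satisfy $\im u_l\ge0$, and $Q_c'(1)/Q_c(1)=\sum_l(1-u_l)^{-1}$ has nonnegative imaginary part. Finally,
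\[
\frac{zf'(z)}{f(z)}=\sum_ix_i\,\frac{y_i\partial_ig(y)}{g(y)}=\int_0^1\frac{Q_c'(1)}{Q_c(1)}\,dc ,
\]
which gives \eqref{eq:crit}. \qed

\subsection{Two lemmas for Theorem~\ref{thm:bern}}\label{app:lemmas}

\begin{lemma}\label{lem:rolle}
Let $-\infty=y_0<y_1<\dots<y_m<y_{m+1}=\infty$ and $1\le l\le m$. Let $\beta$ be a nonzero, finitely supported signed measure with no mass at the $y_i$, such that $(-1)^{i-l}\beta\ge0$ on $(y_i,y_{i+1})$ for $0\le i\le m$. Suppose that $I(u)=\int e^{ux}\beta(dx)$ has real zeros $u_1<\dots<u_m$. Let $I_+$ and $I_-$ be the contributions of $x>y_l$ and $x<y_l$ to $I$. Then
\[
I_+\ge0\ \text{ on }(-\infty,u_l],\qquad I_-\le0\ \text{ on }[u_l,\infty).
\]
\end{lemma}

\begin{proof}
By Descartes' rule of signs for exponential sums, the $u_i$ are simple, there are no other real zeros, and each interval $(y_i,y_{i+1})$ carries mass. Thus $(-1)^{i-l}I>0$ on $(u_i,u_{i+1})$, where $u_0=-\infty$ and $u_{m+1}=\infty$.

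We use induction on $m$, the case $m=1$ being immediate. For $m>1$ we may assume $l<m$, after replacing $\beta(dx)$ by $-\beta(-dx)$ if necessary. Define $J,J_\pm$ in the same way from $(y_m-x)\beta(dx)$, so that
\[
\big(e^{-y_mu}I_\pm\big)'=-e^{-y_mu}J_\pm .
\]
The new measure changes sign only at $y_1,\dots,y_{m-1}$, and Rolle's theorem gives zeros $v_i\in(u_i,u_{i+1})$ of $J$ for $1\le i<m$. By induction, $J_+\ge0$ on $(-\infty,v_l]$ and $J_-\le0$ on $[v_l,\infty)$. On $[u_l,v_l]$ we have $J\le0$ by the first paragraph, so $J_-=J-J_+\le0$ there too.

Hence $e^{-y_mu}I_-$ is nondecreasing on $[u_l,\infty)$. It tends to zero at infinity, so it is nonpositive. In particular, $I_+(u_l)=-I_-(u_l)\ge0$. Since $e^{-y_mu}I_+$ is nonincreasing on $(-\infty,u_l]$, it is nonnegative there.
\end{proof}

For $\rho>0$, let $\oint_\rho$ denote $1/(2\pi i)$ times the integral along a contour that leaves $-\rho$ vertically downwards, crosses the real axis to the right of $1$, and returns to $-\rho$ vertically from above. The next lemma is a contour version of Darroch's rule that the mode is near the mean.

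\begin{lemma}\label{lem:descent}
Let $\omega$ be a finite measure on $[0,1]$ with a bounded density near $1/(1+\rho)$. Suppose that $\kappa:=\varphi_\omega(\rho)>\int p\,d\omega$. Then, for every $r\in(0,\infty)\setminus\{\rho\}$,
\[
\oint_\rho F_\omega(z)\,z^{-\kappa-2}\,\frac{z-1}{z+r}\,dz\ge0 .
\]
If $\omega$ is carried by $[0,1/(1+r)]$, the same holds with $z^{-\kappa-1}$ in place of $z^{-\kappa-2}$.
\end{lemma}

\begin{proof}
Add to $\omega$ a small multiple of Lebesgue measure on $[0,1]$, or on $[0,1/(1+r)]$ for the second claim, and update $\kappa$. The hypotheses persist and the integrals change continuously. We may therefore assume that $\omega$ has a positive density near $1/(1+\rho)$. Then $\varphi_\omega(s)-\kappa$ has the sign of $s-\rho$.

\emph{Step 1: a path of steepest descent.} Put $\Lambda(\lambda)=\log F_\omega(e^\lambda)-\kappa\lambda$. We have $\im\Lambda'>0$ for $0<\im\lambda<\pi$. For $\theta\in(0,\pi)$, the function $u\mapsto\im\Lambda(u+i\theta)$ thus increases from $\theta(\omega\{1\}-\kappa)<0$ to $\theta(\omega((0,1])-\kappa)>0$. Let $u(\theta)$ be its zero, and let $\gamma$ be the path $z=e^{u(\theta)+i\theta}$.

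As $\theta\to0$, we have $\theta^{-1}\im\Lambda(u+i\theta)\to\Lambda'(u)$, so $u(\theta)$ tends to the unique real zero of $\Lambda'$. As $\theta\to\pi$, we have $\im\Lambda(u+i\theta)\to\pi(\varphi_\omega(e^u)-\kappa)$ for all but countably many $u$, so $u(\theta)\to\log\rho$. Thus $\gamma$ runs from the positive axis to $-\rho$. Along it, $\Lambda$ is real and $d\Lambda/d\theta=-|\Lambda'|^2/\im\Lambda'<0$. So $A(z):=F_\omega(z)z^{-\kappa}$ is positive and decreasing along $\gamma$.

Let $\Phi$ be analytic on the slit plane, real on $(0,\infty)$, and continuously differentiable up to $-\rho$. By contour deformation and conjugate symmetry,
\[
\oint_\rho A\Phi'\,dz=\frac1\pi\int_\gamma A\,d(\im\Phi)=\frac1\pi A(-\rho)\im\Phi(-\rho)-\frac1\pi\int_\gamma\im\Phi\,dA .
\]
This is nonnegative if $\im\Phi\ge0$ on $\gamma$.

\emph{Step 2: the position of the path.} Fix $z\in\gamma$ with argument $\theta$. Put $\zeta=1/\bar z$ and $\psi(q)=\arg(1-q+q\zeta)$ for $0\le q\le1$. Then $\psi(1)=\theta$ and $\arg(1-p+pz)=\theta-\psi(1-p)$. The definition of $\gamma$ gives
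\[
\int\big(\theta-\psi(1-p)\big)\,\omega(dp)=\kappa\theta>\theta\int p\,\omega(dp).
\]
Hence $\psi(q_0)/q_0<\theta$ for some $q_0\in(0,1)$ with $1-q_0$ in the support of $\omega$.

The function $\psi'(q)=\im\zeta/|1-q+q\zeta|^2$ is unimodal, and so is its running average $\psi(q)/q$. That average is smaller at $q_0$ than at $1$, so it is nondecreasing on $(0,q_0]$, and its infimum over $(0,1]$ is its limit at $0$. Therefore
\begin{equation}\label{eq:psi}
\psi(q)\ge q\im\zeta\quad(0\le q\le1),\qquad\psi(q)\le q\theta\quad(0\le q\le q_0).
\end{equation}

\emph{Step 3: the choice of $\Phi$.} Now set $p=1/(1+r)$ and $q=1-p$, so that $q+pz=p(z+r)$. For the first claim, take
\[
\Phi=\frac1{qz}-\frac{\log(p+q/z)}{q^2},\qquad\Phi'=\frac{z-1}{z^2(q+pz)},\qquad\im\Phi=\frac{\psi(q)-q\im\zeta}{q^2}.
\]
For the second claim, the support condition gives $q\le q_0$, and we take
\[
\Phi=\frac{\log(q+pz)-p\log z}{pq},\qquad\Phi'=\frac{z-1}{z(q+pz)},\qquad\im\Phi=\frac{q\theta-\psi(q)}{pq}.
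\]
In both cases $\im\Phi\ge0$ on $\gamma$ by \eqref{eq:psi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bern}}\label{app:bern}

The lower-tail statement is the upper-tail statement for $n-S$, so we prove only the latter. Write $f=F_\nu$, $a=\min S$ and $b=\max S$.

\paragraph{Step 1: reduction to a smooth spectrum.} There is nothing to prove if $b<k$. If $b=k$, then $\nu_1+\dots+\nu_k$ is the restriction of $\nu$ to $(0,1]$, and Jensen's inequality gives
\[
\Pr(S\ge k)=\lim_{z\to\infty}z^{-k}f(z)=\prod_{j\le k}\exp\int\log p\,d\nu_j\le\prod_{j\le k}p_j=\Pr(Z\ge k).
\]

Suppose that $b>k$, so that $S$ is not constant. Reweight its law in proportion to $e^{-\delta S}$ with $\delta>0$, which strictly lowers the mean. Then replace $S$ by $k+(1-\epsilon)(S-k)$, which preserves the event $\{S\ge k\}$. Both operations preserve \eqref{eq:crit}. As $\epsilon\downarrow0$ and then $\delta\downarrow0$, the tail at $k$ and the Taylor coefficients of $\log f$ at $1$ converge to their original values. These coefficients give the moments of $\nu$, so the spectra converge weakly and the $p_j$ converge too.

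We may thus assume that the bound on $\E S$ in \eqref{eq:range} is strict. The second operation turns $f(z)$ into $z^{\epsilon k}f(z^{1-\epsilon})$, so we may also assume that $f$ continues analytically and without zeros across the negative axis from above. Then $\nu$ has an analytic density on $(0,1)$, and $\varphi_\nu$ increases strictly from $a$ to $b$. For each integer $j\in(a,b)$, define $r_j$ by $\varphi_\nu(r_j)=j$.

\paragraph{Step 2: lattice inversion overestimates the tail.} Define
\[
B_r(F):=\oint_r\frac{F(z)z^{-k}}{z-1}\,dz .
\]
If $F=F_\omega$ is continuous up to the segment $[-r',-r]$, then moving the endpoints of the contour gives
\begin{equation}\label{eq:move}
B_{r'}(F)-B_r(F)=\frac1\pi\int_r^{r'}\im\big(F(-s)(-s)^{-k}\big)\frac{ds}{1+s}.
\end{equation}
Collapsing the contour onto the cut, inwards for $x\ge0$ and outwards for $x<0$, gives
\[
\oint_r\frac{z^x\,dz}{z-1}=\begin{cases}\displaystyle1+\frac{\sin\pi x}{\pi}\int_0^r\frac{s^x\,ds}{1+s},&x\ge0,\\[10pt]\displaystyle-\frac{\sin\pi x}{\pi}\int_r^\infty\frac{s^x\,ds}{1+s},&x<0.\end{cases}
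\]
Let $I(u)=\E[e^{u(S-k)}\sin\pi(S-k)]$, and let $I_+$ and $I_-$ be the contributions of $S>k$ and $S<k$. Taking $x=S-k$ and averaging,
\begin{equation}\label{eq:err}
B_r(f)-\Pr(S\ge k)=\frac1\pi\int_0^r\frac{I_+(\log s)}{1+s}\,ds-\frac1\pi\int_r^\infty\frac{I_-(\log s)}{1+s}\,ds .
\end{equation}

Now $I(\log s)=|f(-s)|\,s^{-k}\sin\pi(\varphi_\nu(s)-k)$. It vanishes at $s=r_j$ for each integer $j\in(a,b)$, and these same integers are the points of $(a,b)$ where $\sin\pi(\,\cdot-k)$ changes sign. Lemma~\ref{lem:rolle} therefore applies with $y_l=0$ and $u_l=\log r_k$. It shows that \eqref{eq:err} is nonnegative at $r=r_k$. Moreover $I(\log s)\le0$ for $s\in[r_{k-1},r_k]$, so \eqref{eq:move} yields
\begin{equation}\label{eq:over}
\Pr(S\ge k)\le B_{r_k}(f)\le B_{r_{k-1}}(f).
\end{equation}

\paragraph{Step 3: collapsing one cell.} Let $f_j$ be obtained from $f$ by replacing $\nu_1,\dots,\nu_j$ with $\delta_{p_1},\dots,\delta_{p_j}$. Then $f_0=f$ and $f_n(z)=\E z^Z$, so $B_r(f_n)=\Pr(Z\ge k)$ for all $r$.

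Since $\nu_j$ has mass one, $F_{\nu_j}$ has argument in $[0,\pi)$ on $\Cp$, and so has the form \eqref{eq:cbf}. Its tangent at $z=1$ is $1-p_j+p_jz$. Subtracting,
\[
1-p_j+p_jz-F_{\nu_j}(z)=(z-1)^2\int\frac{\tau_j(dr)}{z+r},\qquad\tau_j(dr):=\frac{r\,\sigma(dr)}{(1+r)^2}\ge0 .
\]
Because $|F_{\nu_j}(z)|\le1+|z|$, Stieltjes inversion shows that $\tau_j$ has a locally bounded density, which vanishes on intervals where $F_{\nu_j}(-r)$ is real. Put $\omega_j=\sum_{i<j}\delta_{p_i}+\sum_{i>j}\nu_i$, and note that $\int p\,d\omega_j\le\E S$. By Fubini's theorem,
\begin{equation}\label{eq:inc}
B_\rho(f_j)-B_\rho(f_{j-1})=\int\tau_j(dr)\oint_\rho F_{\omega_j}(z)\,z^{-k}\,\frac{z-1}{z+r}\,dz .
\end{equation}

\paragraph{Step 4: the case $\E S<k-2$.} Here $a<k-2$, so $r_{k-2}$ is defined. For $j\le k-1$, the measure $\omega_j$ has phase $k-2$ at $\rho=r_{k-1}$, and a bounded density near $1/(1+\rho)$. Lemma~\ref{lem:descent} shows that \eqref{eq:inc} is nonnegative.

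For $j\ge k$, both $f_{j-1}$ and $f_j$ are analytic in $|z|<r_{k-1}$ and real on its real diameter. By \eqref{eq:move}, the increment \eqref{eq:inc} is the same for $\rho=r_{k-1}$ and $\rho=r_{k-2}$. Since $p_{k-1}<1/(1+r_{k-2})<p_{k-2}$, the measure $\omega_j$ has phase $k-2$ at $r_{k-2}$ and no mass near $1/(1+r_{k-2})$. So Lemma~\ref{lem:descent} applies again. Summing over $j$ gives $B_{r_{k-1}}(f)\le\Pr(Z\ge k)$, and \eqref{eq:over} completes this case.

\paragraph{Step 5: the case $k=2$ and $\E S<1/2$.} The measure $\tau_1$ is carried by $(0,r_1]$. The measure $\omega_1$ is carried by $[0,1/(1+r_1)]$ and has phase $1$ at $r_2$. The second claim of Lemma~\ref{lem:descent} therefore gives $B_{r_2}(f)\le B_{r_2}(f_1)$. On $[r_1,r_2]$ the phases belonging to $f_1$ and $f$ agree, so $B_{r_2}(f_1)\le B_{r_1}(f_1)$ by \eqref{eq:move}.

For $j\ge2$, take $\rho=r_1$ in \eqref{eq:inc}. Now $\tau_j$ is carried by $(r_1,\infty)$, and $G(z)=F_{\omega_j}(z)/(z+r)$ is analytic in $|z|<r_1$. The contour integral is the residue $G(0)-G'(0)$. Since $\omega_j$ is carried by $[0,p_1]\subseteq[0,1/2]$, we have $G(0)>0$ and
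\[
\frac{G'(0)}{G(0)}\le\int\frac p{1-p}\,d\omega_j\le2\E S\le1 .
\]
Thus every increment is nonnegative, and \eqref{eq:over} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:maj}}\label{app:maj}

Let $R$ be a polynomial with positive leading coefficient whose zeros $\zeta$ lie in the closed lower half-plane. For $\im s\ge0$ with $R(s)\ne0$, define the real number
\[
\arg R(s):=\sum_\zeta\arg(s-\zeta),\qquad\arg(s-\zeta)\in[0,\pi].
\]
It is not reduced modulo $2\pi$. By the Gauss--Lucas theorem, $\arg R'$ is also defined. Since $\im(R'/R)<0$ on $\Cp$, continuity from $i\infty$ gives
\begin{equation}\label{eq:arg}
-\pi<\arg R'-\arg R<0\quad\text{on }\Cp .
\end{equation}
This also holds on the real line if $R$ has no real zeros.

Let $P$ and $\Pi$ have the same degree and the same positive leading coefficient. Suppose that the zeros of $P$ lie in the open lower half-plane and those of $\Pi$ are real. We say that $P$ \emph{dominates} $\Pi$ if, for all real $s$ with $\Pi(s)\ne0$,
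\[
\arg\Pi(s)=\arg P(s)\quad\Longrightarrow\quad|\Pi(s)|\le|P(s)| .
\]

\begin{lemma}\label{lem:dom}
If $P$ dominates $\Pi$ and their degree is $d\ge2$, then $P'$ dominates $\Pi'$.
\end{lemma}

\begin{proof}
Write $P=A+iB$ with $A$ and $B$ real polynomials. Along the real line, $\arg P$ decreases strictly from $d\pi$ to $0$. So $B$, which has degree $d-1$ and positive leading coefficient, has simple zeros $s_1<\dots<s_{d-1}$ with $\arg P(s_j)=(d-j)\pi$. On $\Cp$ we have $|A+iB|>|A-iB|$, and hence $\im(A/B)>0$.

On $\Cp$, put $\chi=\arg\Pi-\arg B$. Define $V=\im(\Pi/B)$ where $0<\chi<\pi$, and $V=0$ elsewhere. Locally, $V$ is either zero or the positive part of a harmonic function, so it is subharmonic. We claim that
\begin{equation}\label{eq:V}
V\le\im(A/B)\quad\text{on }\Cp .
\end{equation}
By the maximum principle, it suffices to check that $\limsup(V-\im(A/B))\le0$ at each boundary point.
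\begin{itemize}
\itemsep0em
\item At infinity, this holds because $(\Pi-A)/B$ tends to a real constant.
\item At a real point that is not a pole of $\Pi/B$, it holds because $V\to0$.
\item At a pole $s_j$, which is simple with real residue, $\im(\Pi/B)$ has no zero in a small upper half-disc. So $\chi$ stays between two consecutive multiples of $\pi$ there. Its vertical limit is $\arg\Pi(s_j)-\arg P(s_j)+\pi/2$. If the two arguments differ, then $V=0$ in the half-disc. If they agree, domination gives $c:=\Pi(s_j)/A(s_j)\in(0,1]$, and $V=c\im(A/B)+o(1)$.
\end{itemize}
This proves \eqref{eq:V}.

Now let $s$ be real, with $\Pi'(s)\ne0$ and $\arg\Pi'(s)=\arg P'(s)$. Then $P'(s)$ is real, so $B'(s)=0$, and therefore $B(s)\ne0$. Both $\arg P'(s)$ and $\arg B(s)$ are multiples of $\pi$ in the interval $(\arg P(s)-\pi,\arg P(s))$, so they are equal. In particular, $\Pi'(s)$, $P'(s)$ and $B(s)$ have the same sign. At $s+i\eta$, as $\eta\downarrow0$,
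\[
\im\frac\Pi B=\eta\,\frac{\Pi'(s)}{B(s)}+o(\eta)>0,\qquad\im\frac AB=\eta\,\frac{P'(s)}{B(s)}+o(\eta).
\]
Applying \eqref{eq:arg} to $\Pi$ gives $-o(1)<\chi(s+i\eta)<\pi+o(1)$. As $\sin\chi>0$ there, we conclude that $0<\chi<\pi$ for small $\eta$, and so $V=\im(\Pi/B)$. Dividing \eqref{eq:V} by $\eta$ now gives $|\Pi'(s)|\le|P'(s)|$.
\end{proof}

We turn to the proposition, which is trivial for $M\in\{0,N\}$. Otherwise, we may assume that all $x_i\in(0,1)$, by shrinking the population towards its mean and using weak convergence of the spectra. Let $f(z)=\E z^{S_n}$ and $f_H(z)=\E z^{H_M}$. Then $f$ continues without zeros across the negative axis, so $\nu$ has a smooth density on $(0,1)$. The polynomial $f_H$ has no zeros in the slit plane, so $\nu_H$ is a sum of $n$ unit atoms.

\paragraph{Step 1: equal phases force ordered moduli.} Fix $r>0$ with $f_H(-r)\ne0$. Put $z=-r$ and
\[
P(s)=\prod_{i=1}^N(s+z^{x_i}),\qquad\Pi(s)=(s+1)^{N-M}(s+z)^M .
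\]
On the real line, $\arg\Pi$ takes only the values $0$, $M\pi$ and $N\pi$. The function $\arg P$ is strictly decreasing, takes values in $(0,N\pi)$, and equals $\pi\sum_ix_i=M\pi$ at $s=0$. So the arguments agree only at $s=0$, where $|P|=|\Pi|=r^M$. Thus $P$ dominates $\Pi$.

By Lemma~\ref{lem:dom}, $P^{(N-n)}$ dominates $\Pi^{(N-n)}$. Their values at $0$ are $f(z)$ and $f_H(z)$, each multiplied by $N!/n!$. Their arguments at $0$ are $\pi\varphi_\nu(r)$ and $\pi\varphi_{\nu_H}(r)$. To see this, move $z$ from $1$ to $-r$ through $\Cp$: the zeros stay in the closed lower half-plane, and the arguments start at zero and vary continuously. We have shown that
\begin{equation}\label{eq:mod}
\varphi_\nu(r)=\varphi_{\nu_H}(r)\quad\Longrightarrow\quad|f_H(-r)|\le|f(-r)| .
\end{equation}

\paragraph{Step 2: a minimum principle.} The measures $\nu$ and $\nu_H$ both have mass $n$ and first moment $nM/N$. So the continuous function
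\[
D(c):=\int(p-c)_+\,(\nu-\nu_H)(dp)
\]
vanishes outside $(0,1)$, and $D''=\nu-\nu_H$. Suppose that $D$ has a negative global minimum at $c\in(0,1)$. Then $c$ is not an atom of $\nu_H$, since $D$ has a concave corner at each such atom. Hence $D$ is smooth near $c$, and $D'(c)=0$.

For $r=(1-c)/c$, this means that $f_H(-r)\ne0$ and $\varphi_\nu(r)=\varphi_{\nu_H}(r)$. However, two integrations by parts give
\[
\log\frac{|f(-r)|}{|f_H(-r)|}=\int\log|p-c|\,(\nu-\nu_H)(dp)=-\int_{\mathbb R}\frac{D(p)-D(c)}{(p-c)^2}\,dp<0 ,
\]
which contradicts \eqref{eq:mod}. Therefore $D\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:time}}\label{app:time}

\paragraph{Step 1: a median bound.} Every sum $Z$ of independent Bernoulli variables satisfies \cite{JS}
\begin{equation}\label{eq:median}
\Pr(Z\ge\lfloor\E Z\rfloor)\ge\tfrac12 .
\end{equation}
If $Y$ has a spectrum and $\E Y\ge k+2$, then Theorem~\ref{thm:bern} and \eqref{eq:median} give $\Pr(Y\le k)\le1/2$. In particular, $\Pr(Y<k)\le\Pr(Y\ge k)$.

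\paragraph{Step 2: conditioning at a crossing.} Let $E_1$ and $E_2$ be the events that $\widehat S_t(\mu)\ge k+2$ for some $t\le n$ and for some $t\ge n$, respectively. On $E_1$, condition on the draws up to the first such $t$. On $E_2$, condition on the draws after the last such $t$; these determine $S_t,\dots,S_N$, because the total is fixed.

In both cases, $S_n$ is conditionally a constant plus a sample sum drawn WoR, with mean $\widehat S_t(\mu)\ge k+2$. It has a spectrum by Proposition~\ref{prop:spec} and \eqref{eq:crit}. Step 1 gives $\Pr(E_i,\,S_n<k)\le\Pr(E_i,\,S_n\ge k)$ for $i=1,2$. Hence
\[
\Pr(E_1\cup E_2)\le\Pr(S_n\ge k)+\sum_{i=1}^2\Pr(E_i,\,S_n<k)\le3\Pr(S_n\ge k),
\]
and Theorem~\ref{thm:main} finishes the proof. \qed

\section{Small counts}\label{app:small}

We complete the proof of Theorem~\ref{thm:main}. Write $H=H_M$, and assume that $\sum_ix_i=M$, $\Pr(H\ge k)\le1/40$ and $k<\E H+2$. Form the $2\times2$ table
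\[
a=k,\quad b=n-k,\quad c=M-k,\quad d=N-M-n+k,\qquad\text{so that}\qquad k-\E H=\frac{ad-bc}N .
\]
Since the tail is less than one, $a,d\ge1$.

If $b<0$ or $c<0$, both sides of \eqref{eq:main} vanish. If $b=0$, then $S_n\ge k$ requires every sampled value to equal $1$, and there are at most $M$ such values. If $c=0$, it requires every nonzero value to be sampled, and there are at least $M$ of these. So \eqref{eq:main} holds in these cases, and we assume $b,c\ge1$.

The sum of $1-x_i$ over the unsampled units equals $S_n+N-M-n$. Passing to this sum exchanges $a$ with $d$ and $b$ with $c$, so we may also assume $a\le d$. Put $W=(b+2)(c+2)\ge9$, and note that $(b+1)(c+1)\ge4W/9$. Define
\[
\rho_0:=\frac{\Pr(H=k-1)}{\Pr(H=k)}=\frac{ad}{(b+1)(c+1)},\qquad\rho_1:=\frac{\Pr(H=k-2)}{\Pr(H=k-1)}=\frac{(a-1)(d-1)}W .
\]
Then
\begin{equation}\label{eq:ratio}
\Pr(H\ge k)\ge\max\Big\{\frac{\Pr(H\ge k-1)}{1+\rho_0},\ \frac{\Pr(H\ge k-2)}{1+\rho_0+\rho_0\rho_1}\Big\}.
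\end{equation}
As a sum of independent Bernoulli variables, $H$ satisfies \eqref{eq:median} and $\Pr(H\ge1)\ge1-e^{-\E H}$. Finally, the assumption $k<\E H+2$ is equivalent to $(a-2)(d-2)<W$.

\paragraph{The case $a\ge4$ cannot occur.} Both $a-2$ and $d-2$ are at least $2$, so their sum is at most $2+W/2$. Thus $ad\le2W+8$ and $(a-1)(d-1)\le3W/2+3$, which give $\rho_0\le13/2$ and $\rho_1\le11/6$. Hence $1+\rho_0+\rho_0\rho_1<20$. By \eqref{eq:median}, $\Pr(H\ge k-2)\ge1/2$, so \eqref{eq:ratio} makes the tail exceed $1/40$.

\paragraph{The case $a=3$ cannot occur.} Here $d\le W+1$, so $\rho_0\le15/2$ and $\rho_1\le2$. Also $\E H>1$. By \eqref{eq:ratio}, the tail is at least $(1-e^{-1})/23.5>1/40$.

\paragraph{The case $a=2$.} If $\E H>1/2$, then $ad-bc<3N/2$, that is,
\[
d<2bc+3b+3c+6\le\tfrac72(b+1)(c+1).
\]
Then $\rho_0\le7$, and the tail is at least $(1-e^{-1/2})/8>1/40$. Hence $\E H\le1/2$. So \eqref{eq:range} holds, and Proposition~\ref{prop:maj} and Corollary~\ref{cor:maj} give \eqref{eq:main}.

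\paragraph{The case $a=1$.} Since $1-e^{-\E H}\le1/40$, we have $\E H<1/3$, and so $N>3Mn\ge(2M+1)n$. The family of $n$-subsets with sum at least $1$ has no $M+1$ pairwise disjoint members. Frankl \cite{Fr} proved that any such family has at most $\binom Nn-\binom{N-M}n$ members when $N\ge(2M+1)n-M$. Dividing by $\binom Nn$ gives $\Pr(S_n\ge1)\le\Pr(H\ge1)$. \qed

\end{document}
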